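\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\h{\mathcal{H}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\pp{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\a{\alpha}
\def\e{\epsilon}

\begin{document}
\title[A short proof for Hamilton $\ell$-cycles]{A short proof of the codegree threshold for Hamilton $\ell$-cycles with $\ell<k/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhao proved that, for $1\le \ell<k/2$ and large $n$ divisible by $k-\ell$, minimum codegree $\frac{n}{2(k-\ell)}$ forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-uniform hypergraph. We give a short proof of this sharp result. It uses no regularity lemma and no earlier theorem on Hamilton cycles, and the only result it quotes is Azuma's inequality.
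\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem \cite{Dirac} says that minimum degree $n/2$ makes a graph on $n\ge3$ vertices Hamiltonian. We are concerned with one of its analogues for $k$-uniform hypergraphs, or \emph{$k$-graphs}. The \emph{minimum codegree} $\delta_{k-1}(\h)$ of a $k$-graph $\h$ is the largest $d$ such that every set of $k-1$ vertices lies in at least $d$ edges. An \emph{$\ell$-cycle} has a cyclically ordered vertex set, its edges are intervals of $k$ vertices, and each edge meets the next in exactly $\ell$ vertices. A \emph{Hamilton $\ell$-cycle} of $\h$ is one that passes through all $n$ vertices of $\h$. It has $n/(k-\ell)$ edges, so it can exist only if $k-\ell$ divides $n$.

For $\ell=k-1$, R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06,RRS08} showed that the codegree threshold for a Hamilton $\ell$-cycle is $(1/2+o(1))n$. For $\ell<k/2$ the threshold is smaller. Its asymptotic value was found by K\"uhn and Osthus \cite{KO} for $k=3$, by Keevash, K\"uhn, Mycroft and Osthus \cite{KKMO} for $\ell=1$, and by H\`an and Schacht \cite{HS} for all $\ell<k/2$. K\"uhn, Mycroft and Osthus \cite{KMO} extended this to every $\ell$ with $k-\ell\nmid k$. The exact threshold was obtained by Czygrinow and Molla \cite{CzMo} for $(k,\ell)=(3,1)$, and then by Han and Zhao for all $\ell<k/2$. Our purpose is to give a short proof of the latter result.

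\begin{theorem}[Han and Zhao \cite{HZ}]\label{thm:main}
For all integers $k\ge3$ and $1\le\ell<k/2$ there is an $n_0$ with the following property. If $n\ge n_0$ is a multiple of $k-\ell$, then every $n$-vertex $k$-graph $\h$ with
\begin{equation}\label{eq:deg}
\delta_{k-1}(\h)\ge\frac{n}{2(k-\ell)}
\end{equation}
has a Hamilton $\ell$-cycle.
\end{theorem}

The bound cannot be lowered (see \cite{KMO}). Take a set $A$ of $\lceil\frac{n}{2(k-\ell)}\rceil-1$ vertices, and let the edges be all $k$-sets meeting $A$. The minimum codegree is $|A|$. No vertex lies in three edges of an $\ell$-cycle, so every $\ell$-cycle has at most $2|A|<n/(k-\ell)$ edges.

As in \cite{HZ}, we treat separately the hypergraphs that resemble this example. From now on $k$ and $\ell$ are fixed, $n$ is a sufficiently large multiple of $k-\ell$, and $\h=(V,E)$ is an $n$-vertex $k$-graph satisfying \eqref{eq:deg}. We put
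\[
s=k-\ell,\qquad \a=\frac1{2s},\qquad \e=\frac1{\log n}.
\]

\begin{definition}
We call $\h$ \emph{extremal} if some set of at least $(1-\a-\e)n$ vertices spans at most $\e n^k$ edges.
\end{definition}

\begin{theorem}[Nonextremal Case]\label{thm:NE}
If $\h$ is not extremal, then it has a Hamilton $\ell$-cycle.
\end{theorem}

\begin{theorem}[Extremal Case]\label{thm:E}
If $\h$ is extremal, then it has a Hamilton $\ell$-cycle.
\end{theorem}

Together these give Theorem~\ref{thm:main}. We now describe how their proofs relate to earlier work.

For the nonextremal case we use the absorbing method of \cite{RRS06}, with absorbers modelled on those of H\`an and Schacht \cite{HS}. The main task is to cover almost all vertices by few paths. Han and Zhao do this with the weak regularity lemma, a tiling lemma for the cluster hypergraph, and a lemma on paths in regular tuples. We replace all three by a greedy procedure. Split the vertices at random into small blocks of size $w$, and process the blocks in turn while keeping a pool of about $w$ uncovered vertices. Every $(k-1)$-set in the pool has at least about $\a w$ neighbors in the next block. Each such neighbor can be shared by two consecutive edges of a path, and then it accounts for $2s=1/\a$ covered vertices. Thus about $w$ vertices are covered whenever $w$ new ones arrive, and the pool does not grow. Nonextremality pays for the error terms.

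Passing a leftover from one random set to the next is familiar from iterative absorption \cite{BGKLMO}, but we have not seen it applied in this way to the present problem. The regularity lemma was avoided by other means in \cite{CzMo} for $k=3$, and by Lang and Sanhueza-Matamala \cite{LS}, whose method of blow-up covers yields the asymptotic threshold.

In the extremal case we keep two ideas of Han and Zhao: paths should end in typical $\ell$-sets, and a shortage of high-degree vertices can be repaired by a matching. They join the resulting pieces into one path, and finish with a theorem of Glebov, Person and Weps \cite{GPW} on tight Hamilton cycles, a further random selection, and Hall's theorem. We obtain the vertex partition from a single maximization, place the pieces directly on a template cycle, and fill all other positions at random. The last step rests on the local lemma for random bijections, due to Erd\H{o}s and Spencer \cite{ES} and to Lu and Sz\'ekely \cite{LuSz}, who applied it to hypergraph packing. We include its short proof.

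Sections 2 and 3 contain the proofs of Theorems~\ref{thm:NE} and~\ref{thm:E}, and Section 4 has some final comments.

\smallskip
\textbf{Notation.} We write $e(A)$ for the number of edges of $\h$ inside $A\subseteq V$. For a $(k-1)$-set $S$, let $N(S)=\{v: S\cup\{v\}\in E\}$ be its set of \emph{neighbors}, so that $|N(S)|\ge\a n$. A \emph{path of length $j$} is a sequence
\[
L_0\,M_1\,L_1\,M_2\cdots M_j\,L_j
\]
of disjoint sets with $|L_i|=\ell$ and $|M_i|=k-2\ell\ge1$, in which every $e_i=L_{i-1}\cup M_i\cup L_i$ is an edge. It has $js+\ell$ vertices, and $L_0,L_j$ are its \emph{ends}. A \emph{cycle} always means an $\ell$-cycle; it has the same form with $L_j=L_0$. Disjoint paths are vertex-disjoint. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$.

\section{Proof of Theorem \ref{thm:NE}}

Throughout this section, $w=\lceil\e^3n\rceil$.

\subsection{Auxiliary lemmas and proof of Theorem \ref{thm:NE}}

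Since $2\ell\le k-1$, paths are easy to connect.

\begin{fact}\label{fact:conn}
Suppose that $p\ge2$ disjoint paths avoid a set $R$ in which every $(k-1)$-set has at least $kp$ neighbors. Then the paths can be joined into a cycle by $p$ edges whose new vertices lie in $R$.
\end{fact}

\begin{proof}
To join two ends $L$ and $L'$, add $k-2\ell-1$ unused vertices of $R$ to $L\cup L'$, and then add an unused neighbor in $R$ of the resulting $(k-1)$-set. Fewer than $kp$ vertices of $R$ are used in all.
\end{proof}

The next two lemmas are proved in the following subsections.

\begin{lemma}[Absorbing lemma]\label{lem:A}
There is a path $P_0$ on at most $4k\e^2n$ vertices with the following property. For every $U\subseteq V\setminus V(P_0)$ with $|U|\le4w$ and $s\mid |U|$, some path with the same ends as $P_0$ has vertex set $V(P_0)\cup U$.
\end{lemma}

\begin{lemma}[Path-cover lemma]\label{lem:P}
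Suppose that $\h$ is not extremal, and let $V'\subseteq V$ satisfy $|V\setminus V'|\le4k\e^2n$. Then there are a set $R\subseteq V'$ in which every $(k-1)$-subset of $V$ has at least $\a w/2$ neighbors, and at most $\sqrt n$ disjoint paths in $V'\setminus R$ that leave at most $4w$ vertices of $V'$ uncovered.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:NE}]
Take $P_0$ from Lemma~\ref{lem:A}, and apply Lemma~\ref{lem:P} to $V'=V\setminus V(P_0)$. As $\a w/2\ge k(\sqrt n+1)$, Fact~\ref{fact:conn} joins the resulting paths and $P_0$ into a cycle. This cycle misses at most $4w$ vertices. Their number is divisible by $s$, because both $n$ and the order of the cycle are. Absorbing them into $P_0$ gives a Hamilton cycle.
\end{proof}

Both lemmas use a standard form of Azuma's inequality, obtained by revealing a random ordering one entry at a time (see \cite{McD}). Let $f$ be a real function on the orderings of a set of at most $n$ elements, and suppose that exchanging two entries changes $f$ by at most $b$. Then a uniformly random ordering satisfies
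\[
\Pr\big(|f-\mathbb Ef|\ge\lambda\big)\le2\exp\left(-\frac{\lambda^2}{2b^2n}\right)\qquad\text{for all }\lambda>0.
\]
A union bound gives the consequence we need.

\begin{fact}\label{fact:conc}
Given at most $n^k$ such functions with $b=2$, there is an ordering at which each of them is within $n^{3/4}$ of its expectation.
\end{fact}

\subsection{Proof of Lemma \ref{lem:A}}

Let $h=3s+\ell$, and read a sequence of $h$ distinct vertices as $L_0M_1L_1M_2L_2M_3L_3$. Call it an \emph{absorber} for an $s$-set $S$ if it is a path avoiding $S$, and its vertices together with $S$ form a path with ends $L_0$ and $L_3$.

We claim that every $s$-set $S$ has at least $(\a n/2)^h$ absorbers. Write $S=J\cup M$ with $|J|=\ell$ and $|M|=k-2\ell$. Let $u,u',v,v'$ be the first vertices of $L_1,M_1,L_2,M_3$, respectively. Exchanging $u$ with $u'$ and $v$ with $v'$ turns these four sets into $L_1',M_1',L_2',M_3'$, and it leaves $e_1$ and $e_3$ unchanged. Suppose that the five sets
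\[
e_1,\qquad e_2,\qquad e_3,\qquad L_1'\cup M_2\cup J,\qquad J\cup M\cup L_2'
\]
are edges. Then the sequence is an absorber for $S$, as shown by the path
\[
L_0\,M_1'\,L_1'\,M_2\,J\,M\,L_2'\,M_3'\,L_3.
\]
Choose the $h$ vertices outside $S$ one at a time: first those of $e_2$, then $u'$, then $v'$, then the rest of $e_1$, and finally the rest of $e_3$. Each vertex completes at most one of the five sets, so it has at least $\a n-h-s\ge\a n/2$ admissible choices. This proves the claim.

Let $r=\lceil\e^2n\rceil$. Order $V$ at random, and cut the first $rh$ entries into $r$ sequences of length $h$. For each $S$, the number of absorbers for $S$ among them has expectation at least $(\a/2)^hr$, and an exchange of two entries changes it by at most $2$. By Fact~\ref{fact:conc}, there is an ordering in which this number is at least $(\a/2)^hr-n^{3/4}\ge4w$ for every $S$.

Keep the sequences that are paths. Join them by Fact~\ref{fact:conn}, with $R$ the set of all other vertices, and omit one joining edge. We obtain a path $P_0$ on at most $4sr\le4k\e^2n$ vertices. To absorb $U$, split it into $s$-sets and use a different absorber for each. \qed

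\subsection{Proof of Lemma \ref{lem:P}}

Order $V'$ at random, and cut it into \emph{blocks} $W_0,\dots,W_T$ of size $w$ and a remainder of fewer than $w$ vertices. For each block $W$ and each $(k-1)$-set $S\subseteq V$, consider
\[
|N(S)\cap W|\qquad\text{and}\qquad \frac{e(W\setminus N(S))}{w^{k-1}}.
\]
An exchange of two entries changes these quantities by at most $1$. A given vertex of $V'$ lies in $W$ with probability $(1+O(\e^2))w/n$, and a given $k$-subset of $V'$ does so with probability $(1+O(\e^2))(w/n)^k$. Moreover, $V\setminus V'$ meets only $O(\e^2n^k)$ edges, and $n^{3/4}\le\e^2w$. Hence Fact~\ref{fact:conc} lets us fix the blocks so that, for all $W$ and $S$,
\begin{equation}\label{eq:block}
\frac{|N(S)\cap W|}{w}=\frac{|N(S)|}{n}+O(\e^2),\qquad
\frac{e(W\setminus N(S))}{w^k}=\frac{e(V\setminus N(S))}{n^k}+O(\e^2).
\end{equation}

Call a path \emph{long} if its length is at least $\sqrt n$. The next lemma is the heart of the nonextremal case.

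\begin{lemma}[Block lemma]\label{lem:B}
Suppose that $\h$ is not extremal. Let $W$ be a $w$-set satisfying \eqref{eq:block} for all $S$, and let $U$ be any $w$-set disjoint from $W$. Then $U\cup W$ contains disjoint long paths that cover at least $w$ vertices.
\end{lemma}

Assuming this, we finish the proof of Lemma~\ref{lem:P}. The set $R=W_0$ has the required property by \eqref{eq:block}. Process $W_1,\dots,W_T$ in turn, and call the set of uncovered vertices in the processed blocks the \emph{pool}. If the pool has fewer than $w$ vertices, simply add the next block to it. Otherwise apply Lemma~\ref{lem:B} to the next block and any $w$ vertices of the pool. In this case $w$ vertices arrive and at least $w$ are covered, so the pool does not grow.

The pool therefore never exceeds $2w$ vertices. Counting $R$ and the remainder as well, at most $4w$ vertices of $V'$ stay uncovered. The paths are long and disjoint, so there are at most $\sqrt n$ of them. \qed

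\subsection{Proof of Lemma \ref{lem:B}}

We find paths by the usual device of deleting sets of small degree; compare \cite[Proposition 19]{HS}.

\begin{fact}\label{fact:path}
Let $t\ge1$ be an integer, and let $\G$ be a $k$-graph with at most $z$ vertices and more than $2ktz^{k-1}$ edges. Then $\G$ contains a path of length $2t$. If every edge of $\G$ has exactly one vertex in a set $W$, then the path can be chosen to have exactly $t$ vertices in $W$.
\end{fact}

\begin{proof}
As long as some $(k-1)$-set lies in at least one and at most $2kt$ edges, delete these edges. At most $2ktz^{k-1}$ edges are deleted, so a nonempty $k$-graph $\G'$ remains. In $\G'$, every $(k-1)$-subset of an edge has more than $2kt$ neighbors.

Let $e_0=\emptyset$, and let $e_1$ be any edge of $\G'$. Given $e_1,\dots,e_i$ with $i<2t$, let $Q$ be their union, so $|Q|\le2kt$. Choose an $\ell$-set $L_i\subseteq e_i\setminus e_{i-1}$, which is possible because $s>\ell$. Replace the vertices of $e_i\setminus L_i$, one at a time, by vertices outside $Q$, keeping an edge of $\G'$ at every step. The result is an edge $e_{i+1}$ with $e_{i+1}\cap Q=L_i$. The edges $e_1,\dots,e_{2t}$ form a path.

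For the second statement, put the vertex of $e_i\cap W$ into $L_i$ whenever $i$ is odd. Then $e_{i+1}$ has no other vertex in $W$, so $L_{i+1}$ avoids $W$ and $e_{i+2}$ contains a new vertex of $W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Let $t=\lceil\sqrt n\,\rceil$. Take a maximal family $\pp$ of disjoint paths in $U\cup W$, each of length $2t$ and with exactly $t$ vertices in $W$. We may assume that $\pp$ covers fewer than $w$ vertices. Let $X$ be the covered part of $W$, and let $U'$ be the uncovered part of $U$.

Each path of $\pp$ has between $2st$ and $2kt$ vertices. The lower bound shows that $\pp$ covers at least $|X|/\a$ vertices, so $|X|<\a w$. The upper bound shows that at least a $\frac1{2k}$ fraction of the covered vertices lie in $W$, so $|U'|\ge\frac w{2k}$.

By Fact~\ref{fact:path} and the maximality of $\pp$, only $O(tw^{k-1})$ edges have $k-1$ vertices in $U'$ and one in $W\setminus X$. By averaging, some $(k-1)$-set $S\subseteq U'$ has only $O(t)=O(\e^2w)$ neighbors in $W\setminus X$. Together with \eqref{eq:block}, this gives
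\[
\a w-O(\e^2w)\le|N(S)\cap W|\le|N(S)\cap X|+O(\e^2w).
\]
Since $|N(S)\cap X|\le|X|<\a w$, each of $|N(S)\cap W|$, $|N(S)\cap X|$ and $|X|$ equals $\a w+O(\e^2w)$. It follows that
\begin{itemize}
\item $\pp$ covers at least $|X|/\a=w-O(\e^2w)$ vertices,
\item $|X\setminus N(S)|=O(\e^2w)$, and
\item $|N(S)|=(\a+O(\e^2))n\le(\a+\e)n$, by \eqref{eq:block}.
\end{itemize}
As $\h$ is not extremal, the last item implies that $e(V\setminus N(S))>\e n^k$. By \eqref{eq:block} and the second item,
\[
e(W\setminus X)\ge e(W\setminus N(S))-|X\setminus N(S)|\,w^{k-1}\ge\big(\e-O(\e^2)\big)w^k.
\]
Now Fact~\ref{fact:path} gives a path of length $\Omega(\e w)$ in $W\setminus X$. This path is long and disjoint from $\pp$. Adding it to $\pp$, we cover at least $w-O(\e^2w)+\Omega(\e w)\ge w$ vertices.
\end{proof}

\section{The Extremal Theorem}

We turn to Theorem~\ref{thm:E}. Let $B\subseteq V$ satisfy $|B|\ge(1-\a-\e)n$ and $e(B)\le\e n^k$. Fix a constant $\rho>0$ that is sufficiently small in terms of $k$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\rho$, and $o(\cdot)$ refers to $n\to\infty$ with $\rho$ fixed.

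The plan is as follows. We find a partition $V=X\cup Y$ with $|X|\approx\a n$ such that almost every $k$-set with exactly one vertex in $X$ is an edge. In the Hamilton cycle, most vertices of $X$ will lie in two edges, and most edges will have exactly one vertex in $X$. A few short paths deal with the exceptional vertices and with a possible shortage of vertices in $X$. All other vertices are placed at random.

\subsection{Classification of vertices and $\ell$-sets}

Choose $Y\subseteq V$ to maximize
\[
\rho n^{k-1}|Y|-e(Y),
\]
and put $X=V\setminus Y$ and $q=\a n-|X|$. The number $q$ may be negative, and $2q=n/s-2|X|$ is an integer. Let $d(v)$ count the edges consisting of $v$ and $k-1$ other vertices, all in $Y$. Moving one vertex into or out of $Y$ cannot increase the maximized quantity, so
\begin{equation}\label{eq:XY}
d(y)\le\rho n^{k-1}\le d(x)\qquad\text{for all }y\in Y\text{ and }x\in X.
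\end{equation}
By \eqref{eq:deg}, every $(k-1)$-set has at least $q$ neighbors in $Y$.

\begin{claim}\label{clm:size}
We have $|q|=o(n)$ and $e(Y)=o(n^k)$.
\end{claim}

\begin{proof}
Note that $|Y|=(1-\a)n+q\le|B|+q+\e n$. Comparing $Y$ with $B$, we get
\[
0\le e(Y)\le e(B)+\rho n^{k-1}(|Y|-|B|)\le\rho qn^{k-1}+2\e n^k.
\]
If $q>0$, then $|Y|\ge n/2$, and so $e(Y)\ge\frac qk\binom{|Y|}{k-1}\ge2\rho qn^{k-1}$ because $\rho$ is small. Whatever the sign of $q$, it follows that $|q|\le2\e n/\rho$, and then $e(Y)\le4\e n^k$.
\end{proof}

Call a $k$-set \emph{missing} if it has exactly one vertex in $X$ and is not an edge. A vertex is \emph{exceptional} if it lies in more than $k\rho n^{k-1}$ missing sets. An $\ell$-set in $Y$ is \emph{typical} if it lies in at most $\rho n^s$ missing sets. A $(k-1)$-set in $Y$ is \emph{clean} if all its $\ell$-subsets are typical.

\begin{claim}\label{clm:missing}
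There are $o(n^k)$ missing sets. There are $o(n)$ exceptional vertices, and they all lie in $X$. All but $o(n^{k-1})$ of the $(k-1)$-sets in $Y$ are clean.
\end{claim}

\begin{proof}
By \eqref{eq:deg}, the number of missing sets containing a $(k-1)$-set $S\subseteq Y$ is
\[
|X|-|N(S)\cap X|\le|N(S)\cap Y|-q.
\]
Summing over all $S$ shows that there are at most $ke(Y)+|q|n^{k-1}=o(n^k)$ missing sets. Consequently only $o(n)$ vertices are exceptional, and only $o(n^\ell)$ of the $\ell$-sets in $Y$ are not typical. The latter bound gives the statement on clean sets.

Summing instead over the sets $S$ that contain a given $y\in Y$, and using \eqref{eq:XY}, we see that $y$ lies in at most $(k-1)d(y)+|q|n^{k-2}\le k\rho n^{k-1}$ missing sets.
\end{proof}

\subsection{Building the short paths}

The following claim adapts the corresponding step of \cite{HZ}.

\begin{claim}\label{clm:short}
There is a family $\Q$ of disjoint paths with typical ends that consists of
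\begin{enumerate}
\item[(i)] $2q$ paths of length one in $Y$, if $q>0$, and
\item[(ii)] for each exceptional vertex $x$, a path of length two that has $x$ in both edges and all its other vertices in $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $q>0$. Every clean set has at least $q$ neighbors in $Y$, so at least $\frac qk\big(\binom{|Y|}{k-1}-o(n^{k-1})\big)=\Omega(qn^{k-1})$ edges in $Y$ contain a clean set. By \eqref{eq:XY}, any collection of fewer than $2q$ edges in $Y$ meets at most $2kq\rho n^{k-1}$ edges in $Y$. As $\rho$ is small, we can greedily choose $2q$ disjoint edges in $Y$, each containing a clean set. Since $2\ell\le k-1$, two disjoint $\ell$-subsets of that clean set can serve as ends. This gives (i).

Now treat the exceptional vertices $x$ one at a time. At any stage only $o(n)$ vertices have been used. By \eqref{eq:XY} and Claim~\ref{clm:missing}, at least $\rho n^{k-1}/2$ clean sets of unused vertices form an edge with $x$. By averaging, some $(\ell-1)$-set $J$ (empty if $\ell=1$) lies in at least $\rho n^s/2$ of them. Any one of these meets only $O(n^{s-1})$ of the others outside $J$, so two of them, say $S$ and $S'$, satisfy $S\cap S'=J$. The edges $S\cup\{x\}$ and $S'\cup\{x\}$ form a path of length two. As its ends we take $\ell$-subsets of $S\setminus J$ and $S'\setminus J$, which are typical.
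\end{proof}

\subsection{Completing the Hamilton cycle}

Let $A_1,A_2,Z_1,Z_2$ be disjoint finite sets with $|A_i|=|Z_i|$, and let $\Pi$ be the set of bijections $A_1\cup A_2\to Z_1\cup Z_2$ that map each $A_i$ onto $Z_i$. A \emph{pattern} $\phi$ is the restriction of a member of $\Pi$ to a nonempty set of at most $k$ points. It \emph{uses} the elements of its domain and of its image. Let $p(\phi)$ be the proportion of members of $\Pi$ that extend $\phi$. We need the following version of the local lemma of \cite{ES,LuSz}, whose proof we postpone.

\begin{lemma}\label{lem:L}
Let $\F$ be a family of patterns. Suppose that for every element $z$, the sum of $p(\phi)$ over all $\phi\in\F$ that use $z$ is at most $\frac1{8k}$. Then some member of $\Pi$ extends no pattern in $\F$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $\C$ be an abstract cycle with $n/s=2\a n$ edges, and call its $n$ vertices \emph{positions}. Divide $\C$ into $\a n-|q|$ paths of length two (\emph{doubles}) and $2|q|$ paths of length one (\emph{singles}), so that consecutive paths share an end. In each double, mark one position common to its two edges. If $q<0$, also mark in each single one position outside its ends. For either sign of $q$, exactly $\a n-q=|X|$ positions are marked.

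Declare one double \emph{special} for each exceptional vertex. If $q>0$, declare all singles special as well. There are only $o(n)$ special paths, so we can make these choices in such a way that any two of them are separated along $\C$ by nonspecial doubles.

Embed the special paths onto the paths of $\Q$, with ends going to ends and marked positions going to exceptional vertices. Call all other positions \emph{free}. Let $A_1$ and $A_2$ be the sets of marked and unmarked free positions, and let $Z_1$ and $Z_2$ be the sets of vertices of $X$ and of $Y$ not covered by $\Q$. Then $|A_i|=|Z_i|=\Omega(n)$ for $i=1,2$, and no vertex of $Z_1\cup Z_2$ is exceptional. In particular, every pattern $\phi$ on $j$ positions has $p(\phi)=O(n^{-j})$.

Each edge of $\C$ outside the special paths has exactly one marked position, and is of one of two types. An \emph{inner} edge has $k$ free positions. A \emph{boundary} edge has $s$ free positions, and its other $\ell$ positions are already mapped onto a typical set. There are $o(n)$ boundary edges. Let $\F$ consist of the patterns that are defined on the free positions of an inner or boundary edge and complete the image of that edge to a missing set. Any member of $\Pi$ that extends no pattern in $\F$ completes our partial embedding to a Hamilton cycle of $\h$. So it remains to check the hypothesis of Lemma~\ref{lem:L}.

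First let $z$ be a free position. It lies in at most two edges of $\C$. An inner edge carries $o(n^k)$ patterns of $\F$, by Claim~\ref{clm:missing}. A boundary edge carries at most $s!\,\rho n^s$, by the definition of a typical set. Hence the sum for $z$ is $o(1)+O(\rho)$.

Now let $z\in Z_1\cup Z_2$. Since $z$ is not exceptional, each of the at most $n$ inner edges carries $O(\rho n^{k-1})$ patterns of $\F$ that use $z$. Each of the $o(n)$ boundary edges trivially carries $O(n^{s-1})$ such patterns. Hence the sum for $z$ is at most
\[
n\cdot O(\rho n^{k-1})\cdot O(n^{-k})+o(n)\cdot O(n^{s-1})\cdot O(n^{-s})=O(\rho)+o(1).
\]
In both cases the sum is at most $\frac1{8k}$, because $\rho$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L}]
For $\A\subseteq\F$, let $\Pi(\A)$ be the set of members of $\Pi$ that extend no pattern in $\A$, and let $\Pi(\A;\phi)$ consist of those members of $\Pi(\A)$ that extend $\phi$. We show by induction on $|\A|$ that
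\begin{equation}\label{eq:ind}
|\Pi(\A;\phi)|\le2p(\phi)\,|\Pi(\A)|\qquad\text{for all }\phi\in\F.
\end{equation}
Since $2p(\phi)<1$, adding the patterns of $\F$ one at a time then shows that $\Pi(\F)\ne\emptyset$.

Fix $\phi\in\F$, and let $\A'$ consist of the patterns in $\A$ that use no element used by $\phi$. There are $1/p(\phi)$ patterns $\phi'$ with the same domain as $\phi$. Given such a $\phi'$, choose a permutation $\tau$ of $Z_1\cup Z_2$ that preserves $Z_1$ and $Z_2$, satisfies $\tau\circ\phi=\phi'$, and fixes every point outside the images of $\phi$ and $\phi'$.

We claim that $\pi\mapsto\tau\circ\pi$ maps $\Pi(\A';\phi)$ into $\Pi(\A';\phi')$. Suppose that $\pi\in\Pi(\A';\phi)$ and that $\tau\circ\pi$ extends some $\psi\in\A'$. The image of $\psi$ avoids that of $\phi$, by the definition of $\A'$. It also avoids that of $\phi'$, because $\psi$ and $\phi'$ are restrictions of the bijection $\tau\circ\pi$ to disjoint sets. So $\tau$ fixes the image of $\psi$ pointwise, and $\pi$ extends $\psi$, a contradiction. The map is injective, so summing over $\phi'$ gives
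\[
|\Pi(\A;\phi)|\le|\Pi(\A';\phi)|\le p(\phi)\,|\Pi(\A')|.
\]
If $\A'=\A$, this proves \eqref{eq:ind}. Otherwise the induction hypothesis applies to $\A'$. Since $\phi$ uses at most $2k$ elements, it gives
\[
|\Pi(\A)|\ge\Big(1-\sum_{\psi\in\A\setminus\A'}2p(\psi)\Big)|\Pi(\A')|\ge\Big(1-\frac{2\cdot2k}{8k}\Big)|\Pi(\A')|=\frac12|\Pi(\A')|,
\]
and \eqref{eq:ind} follows.
\end{proof}

\section{Concluding Remarks}

Section 2 alone proves the asymptotic theorem of H\`an and Schacht \cite{HS}. Indeed, suppose that $\delta_{k-1}(\h)\ge(\a+\gamma)n$ for a fixed $\gamma>0$. Then every set $B$ of at least $(1-\a-\e)n$ vertices spans at least $\frac{(\gamma-\e)n}{k}\binom{|B|}{k-1}>\e n^k$ edges, so $\h$ is not extremal.

Han and Zhao \cite{HZ} conjectured that minimum codegree $\frac{n}{\lceil k/(k-\ell)\rceil(k-\ell)}$ suffices whenever $k-\ell\nmid k$. For $\ell>k/2$ this has recently been settled by Lu and Yuan \cite{LY}, building on work of Gan, Han and Xu that is described in \cite{LY}. Our proof does not cover that range. There two disjoint ends can no longer be joined by one edge, and a vertex may lie in more than two edges of the cycle. It would be interesting to know whether the block procedure leads to a comparably short proof in that range as well.

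\end{document}
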